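\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,textwidth=440pt,textheight=660pt]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{{}^{\Delta}p}

\title[Sharp spectral and Sobolev estimates]{Sharp spectral and Sobolev estimates for Lie group representations}
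\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be a Laplace element of a Lie group with volume entropy $c_G$, and let $(\pi,E)$ be a Banach representation with growth rate $c_\pi$. We confine the spectrum of $d\pi(\Delta)$ to a parabolic region with vertex $-c_\pi(c_\pi+c_G)$. For semisimple groups the whole region occurs. We then show that standard and Laplace Sobolev norms of the same order are equivalent if $E$ is a UMD space. In general they differ by at most a power of a logarithm, governed by martingale type and cotype, and every power in $(0,1]$ occurs. The spectral bound rests on a Liouville theorem for complex eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected Lie group of dimension $n\geq1$, and let $(\pi,E)$ be a Banach representation of $G$, i.e.\ a strongly continuous representation on a complex Banach space with norm $p$. We write $E^k$ for the vectors whose orbit map $\gamma_v(g)=\pi(g)v$ is of class $C^k$, and $E^\infty=\bigcap_kE^k$. A basis $X_1,\dots,X_n$ of the Lie algebra $\g$ gives the standard Sobolev norms
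$$p_k(v)=\Big(\sum_{m_1+\dots+m_n\le k}p\big(d\pi(X_1^{m_1}\cdots X_n^{m_n})v\big)^2\Big)^{1/2}\qquad(v\in E^k).$$
Declaring the basis orthonormal, we also get a left invariant metric. Let $\Delta$ be its Laplace--Beltrami operator and $d(g)$ the distance from $g$ to $\e$. Two growth rates will be relevant:
$$c_G=\inf\Big\{c>0\ \Big|\ \int_Ge^{-cd(g)}\,dg<\infty\Big\},\qquad c_\pi=\inf\Big\{c>0\ \Big|\ \sup_g e^{-cd(g)}\|\pi(g)\|<\infty\Big\}.$$

Gimperlein and Kr\"otz \cite{gk} proved that $d\pi(R^2+\Delta)$ is invertible on $E^\infty$ for $R>c_\pi+c_G$. For the Laplace Sobolev norms $\Lp_s(v)=p(d\pi(R^2+\Delta)^{s/2}v)$ they obtained
\begin{equation}\label{GK}
C^{-1}\,\Lp_{2k}(v)\le p_{2k}(v)\le C\,\Lp_{2k+m}(v)\qquad(v\in E^\infty),
\end{equation}
with $m$ the least even integer $\ge n+1$. In this note we give sharp forms of both statements.

Our first result, Theorem \ref{thm spec}, locates the entire spectrum of the closure $H$ of $d\pi(\Delta)$:
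\begin{equation}\label{intro spec}
\spec H\subset\Big\{\frac{c_G^2}{4}+z^2\ \Big|\ |\im z|\le c_\pi+\frac{c_G}{2}\Big\}.
\end{equation}
In particular, $d\pi(R^2+\Delta)$ is invertible as soon as
\begin{equation}\label{R}
R^2>c_\pi(c_\pi+c_G).
\end{equation}
On $\R^n$, and on every noncompact semisimple group with finite centre and its standard metric, equality holds in \eqref{intro spec} for some representation with any prescribed value of $c_\pi$ (Proposition \ref{prop sharp}). So no better bound in terms of $c_\pi$ and $c_G$ exists.

The closest earlier results concern the Laplacian on $L^p$ of a manifold. By the wave equation method of \cite{cgt}, which also underlies \cite{gk}, Taylor \cite{t} and Charalambous--Lu \cite{cl} place the $L^1$-spectrum in $\{\lambda_0+z^2\mid|\im z|\le c_G/2\}$, where $\lambda_0$ is the bottom of the $L^2$-spectrum; see also \cite{cr}. For the regular representation of a unimodular group on $L^1(G)$, the inclusion \eqref{intro spec} replaces $\lambda_0$ by $c_G^2/4$. One always has $\lambda_0\le c_G^2/4$ \cite{br}. The inequality is strict, for instance, for unimodular amenable groups of exponential growth, where $\lambda_0=0<c_G$. Our proof does not use the wave equation. It tests an eigenfunction in a weighted $L^q$-space, with a different $q$ for each tangent line of the parabola.

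We turn to \eqref{GK}. The semigroup estimates of Langlands and Robinson \cite{l,r} already allow one to replace $m$ by any $\eps>0$ when $R$ is large; see also \cite{er1}. The question is therefore what happens at the endpoint. For $k\in\N$, $0<\eps<1$ and $0\ne v\in E^\infty$ put
\begin{equation}\label{ell}
\ell(v)=\log\Big(e+\frac{\Lp_{k+\eps}(v)}{\Lp_k(v)}\Big).
\end{equation}
Our second result, Theorem \ref{thm sob}, states that for every $R$ as in \eqref{R}
\begin{equation}\label{intro sob}
C^{-1}\ell(v)^{-\theta}\,\Lp_k(v)\le p_k(v)\le C\,\ell(v)^{\theta}\,\Lp_k(v),
\end{equation}
where
$$\theta=\begin{cases}0&\text{if $E$ is a UMD space,}\\ \frac1r-\frac1q&\text{if $E$ has martingale type $r$ and martingale cotype $q$,}\\ 1&\text{for arbitrary $E$.}\end{cases}$$
For $n\ge2$ and even $k$ this is optimal on every group, in two senses. The estimate with $\theta=0$ holds for $L^2(G;Y)$ only if $Y$ is UMD (Proposition \ref{prop umd}). Moreover, the exponent $1$ is sharp, and so is $\frac1r-\frac1q$ whenever $r$ and $q$ are conjugate (Proposition \ref{prop log}). We make no claim of sharpness for other pairs $(r,q)$.

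For large $R$, the case $\theta=1$ is an easy consequence of \cite{r}. The case $\theta=0$ was proved by Smulders \cite{s} for representations on $L^p$-spaces, $1<p<\infty$, and large $R$. For translations on $L^p(\R^n;Y)$ the role of UMD is described in \cite{abk}. We use transference in the sense of Coifman and Weiss \cite{cw}, localized to accommodate unbounded representations, as Haase \cite{ha} did for $G=\R$. Sublinear bounds for truncated singular integrals with values in uniformly convex spaces go back to Hyt\"onen and Naor, and in general to Hyt\"onen \cite{hy}. Lemma \ref{lem mult}(2) is a multiplier version of such bounds.

One purpose of the Laplace norms in \cite{gk} was to simplify estimates for dual norms. We close by showing that on UMD spaces this entails no loss at all: $p_{-k}$ and $\Lp_{-k}$ are equivalent.

\section{Geometric analysis on Lie groups}

Throughout, $dg$ is the Riemannian measure, a left Haar measure. We have $d(gh)\le d(g)+d(h)$ and $d(g^{-1})=d(g)$. Balls of radius $r$ have volume at most $Cr^ne^{Cr}$, and locally bounded submultiplicative functions grow at most exponentially in $d$. Thus $c_G$ and $c_\pi$ are finite. Let $\U_j$ denote the elements of order $\le j$ in the enveloping algebra, and $\tilde u$ the left invariant operator attached to $u$. The formal transpose of $\tilde X$ is $\tilde X^*=-\tilde X+\tr(\ad X)$, so that
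$$\Delta=\sum_{j=1}^n\big(-X_j+\tr(\ad X_j)\big)X_j .$$

For $c,\nu\ge0$ we set $b=c+\nu/2$ and
$$\Pc(c,\nu)=\Big\{\frac{\nu^2}4+z^2\ \Big|\ |\im z|\le b\Big\}=\Big\{-s(s+\nu)\ \Big|\ -\frac\nu2\le\re s\le c\Big\}.$$
For $b>0$ this is the region $\{x+iy\mid x\ge y^2/(4b^2)-c(c+\nu)\}$, and for $b=0$ it is $[0,\infty)$. In both cases $x+iy\in\Pc(c,\nu)$ if and only if
\begin{equation}\label{half}
x+\tau y\ge-c(c+\nu)-\tau^2b^2\qquad\text{for all }\tau\in\R .
\end{equation}

The following Liouville theorem needs neither homogeneity nor curvature bounds. Its proof combines two familiar devices: exponential weights in the manner of Agmon and Davies \cite{da}, and the test function $\bar f|f|^{q-2}$ used to prove sectoriality on $L^q$ \cite{lp}. The point is the choice of $q$.

\begin{thm}\label{thm liou}
Let $M$ be a complete connected Riemannian manifold, $d$ the distance from a base point, and $c,\nu\ge0$. Assume that $\int_Me^{-\nu'd}<\infty$ for all $\nu'>\nu$. Let $f\not\equiv0$ be a smooth solution of $\Delta f=\mu f$ such that $e^{-c'd}f$ is bounded for all $c'>c$. Then $\mu\in\Pc(c,\nu)$.
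\end{thm}

\begin{proof}
The right side of \eqref{half} is continuous in $(c,\nu)$. Increasing both parameters slightly, we may therefore assume that $c,\nu>0$, $|f|\le Ce^{cd}$ and $\int e^{-\nu d}<\infty$. Write $\mu=x+iy$, fix $\tau\in\R$, and put
\begin{gather*}
L=c(c+\nu)+\tau^2b^2,\qquad T=c+\tau^2b,\qquad\sigma=\nu/T>0,\\
a=\nu+(2+\sigma)c,\qquad D=1+\sigma-\tau^2\sigma^2/4 .
\end{gather*}
From $2b=2c+\nu$ and $b^2-\nu^2/4=c(c+\nu)$ we get
\begin{align*}
aT&=2bT+\nu c=2L,\\
DT^2&=c(c+\nu)+\tau^2(2b^2-\nu^2/4)+\tau^4b^2=(1+\tau^2)L .
\end{align*}
Hence $D>0$ and
\begin{equation}\label{key}
\frac{(1+\tau^2)a^2}{4D}=L .
\end{equation}

Let $\psi$ be a real Lipschitz function with compact support. As $\sigma>0$, the function $\bar f|f|^\sigma$ is $C^1$, and it vanishes together with its gradient where $f=0$. On $\{f\neq0\}$ write $\psi\nabla f=f\,(V+iW)$ with real vector fields $V,W$, and let $Z=2\nabla\psi$. We multiply the equation by $\bar f|f|^\sigma\psi^2$ and integrate by parts:
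$$\mu\int|f|^{2+\sigma}\psi^2=\int_{f\ne0}|f|^{2+\sigma}\,\Gamma,\qquad\Gamma=(V+iW)\cdot\big((1+\sigma)V-iW+Z\big),$$
where the dot is the complex bilinear extension of the metric. Minimizing first over $W$ and then over $V$, we find
\begin{align*}
\re\Gamma+\tau\im\Gamma&=(1+\sigma)|V|^2+V\cdot Z+|W|^2+\tau W\cdot(\sigma V+Z)\\
&\ge D|V|^2+\Big(1-\frac{\tau^2\sigma}2\Big)V\cdot Z-\frac{\tau^2}4|Z|^2\\
&\ge-\Big(\frac{(1-\tau^2\sigma/2)^2}{4D}+\frac{\tau^2}4\Big)|Z|^2=-\frac{1+\tau^2}{4D}|Z|^2 .
\end{align*}
Now take $\psi=\min\{1,(2-d/r)_+\}\,e^{-ad/2}$, so that $|Z|\le(a+2/r)e^{-ad/2}$. By the choice of $a$, the integral $I=\int|f|^{2+\sigma}e^{-ad}$ is finite and positive, and
$$(x+\tau y)\int|f|^{2+\sigma}\psi^2\ge-\frac{1+\tau^2}{4D}\Big(a+\frac2r\Big)^2I .$$
Letting $r\to\infty$ and using \eqref{key} gives $x+\tau y\ge-L$, which is \eqref{half}.
\end{proof}

We return to $G$. For $c\ge0$ the space $\Rc_c=L^1(G,e^{cd(g)}dg)$ is a Banach algebra under the convolution $\varphi*\psi(g)=\int\varphi(x)\psi(x^{-1}g)\,dx$. Call a smooth family $(k_t)_{0<t\le1}$ of functions on $G$ \emph{Gaussian} if for all $j$ and $u\in\U_j$ there is a $C>0$ with
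$$|\tilde uk_t(g)|\le Ct^{-(n+j)/2}e^{-d(g)^2/(Ct)}\qquad(g\in G,\ 0<t\le1).$$
Such a family is bounded in every $\Rc_c$.

Let $h_t$ be the heat kernel, $e^{-t\Delta}f(x)=\int h_t(g)f(xg)\,dg$. It satisfies $h_t*h_s=h_{t+s}$ and $\int h_t=1$, and it is Gaussian; see \cite[Ch.~III]{r} or \cite{er2}. Let $u\mapsto L_u$ be the derived left regular action, and set $h_t^{u,w}=L_u\tilde w^*h_t$. Then
\begin{equation}\label{gauss}
\big(t^{(j+l)/2}h_t^{u,w}\big)_{0<t\le1}\ \text{ is Gaussian for }u\in\U_j,\ w\in\U_l .
\end{equation}
Indeed, $L_X$ equals $-\widetilde{\Ad(g^{-1})X}$ at the point $g$. The matrix coefficients of $\Ad(g^{-1})$ and their left invariant derivatives grow at most exponentially, and such factors are absorbed by the Gaussian for $t\le1$.

\section{Banach representations and the spectral gap}

Let $(\pi,E)$ be a Banach representation. For $\varphi\in\Rc_c$ with $c>c_\pi$ we write $\Pi(\varphi)=\int\varphi(g)\pi(g)\,dg$. We use the following theorem of Langlands \cite{l}, see also \cite[Chs.~I, III]{r}. The operator $d\pi(\Delta)$ on $E^\infty$ has a closure $H$, and $-H$ generates the strongly continuous holomorphic semigroup $e^{-tH}=\Pi(h_t)$, which maps $E$ into $E^\infty$ for $t>0$.

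Integration by parts gives
\begin{equation}\label{uw}
d\pi(u)\,e^{-tH}\,d\pi(w)=\Pi(h_t^{u,w})\qquad\text{on }E^\infty .
\end{equation}
For the trivial representation this shows that $\int h_t^{u,w}$ does not depend on $t$. In general, \eqref{gauss} yields
\begin{equation}\label{smooth}
p_k(e^{-tH}v)\le Ct^{-k/2}p(v)\qquad(0<t\le1).
\end{equation}
Taking Laplace transforms, we see that $(\lambda+H)^{-m}$ maps $E$ continuously into $E^{2m-1}$ for large $\lambda$. Hence $E^\infty=\bigcap_m\dom H^m$ as Fr\'echet spaces, and
\begin{equation}\label{p1}
p_1(v)\le C\big(p(v)+p(Hv)\big).
\end{equation}

\begin{thm}\label{thm spec}
Every Banach representation satisfies $\spec H\subset\Pc(c_\pi,c_G)$. For $\mu\notin\Pc(c_\pi,c_G)$, the operator $d\pi(\Delta)-\mu$ is a topological automorphism of $E^\infty$. For $\Lambda>c_\pi(c_\pi+c_G)$ one has $\|e^{-tH}\|\le C_\Lambda e^{\Lambda t}$ for all $t\ge0$.
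\end{thm}

\begin{proof}
Let $\mu$ be a boundary point of $\spec H$. It is an approximate eigenvalue. As $E^\infty$ is a core, there are $v_j\in E^\infty$ with $p(v_j)=1$ and $p((H-\mu)v_j)\to0$. Choose $\lambda_j\in E'$ of norm one with $\lambda_j(v_j)=1$, and put $f_j=\lambda_j\circ\gamma_{v_j}$. Then $f_j(\e)=1$, and by \eqref{p1}
$$|f_j(g)|+|\nabla f_j(g)|\le C\|\pi(g)\|,\qquad|(\Delta-\mu)f_j(g)|\le\|\pi(g)\|\,p((H-\mu)v_j).$$
A subsequence converges locally uniformly to a function $f$ with $f(\e)=1$, $|f(g)|\le C\|\pi(g)\|$ and $\Delta f=\mu f$ in the sense of distributions. By ellipticity $f$ is smooth, and Theorem \ref{thm liou} gives $\mu\in\Pc(c_\pi,c_G)$.

Thus the complement of $\Pc(c_\pi,c_G)$ contains no boundary point of $\spec H$. It is connected, and it meets the resolvent set far out on the negative axis. So it lies in the resolvent set.

The second assertion follows from $E^\infty=\bigcap_m\dom H^m$. The third holds because the growth bound of a holomorphic semigroup equals its spectral bound.
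\end{proof}

The factorization \cite[Theorem 3.2]{gk} extends to the same range of $R$. Here $\Rc_c^k$ denotes the $C^k$-vectors of the left-right action of $G\times G$ on $\Rc_c$.

\begin{cor}
Let $R>0$ and $m\in\N$. The function
$$\kappa=\frac1{(m-1)!}\int_0^\infty t^{m-1}e^{-R^2t}h_t\,dt$$
lies in $\Rc_c^{2m-1}$ whenever $c(c+c_G)<R^2$. For every Banach representation satisfying \eqref{R},
$$v=\Pi(\kappa)\,d\pi\big((R^2+\Delta)^m\big)v\qquad(v\in E^{2m}).$$
\end{cor}

\begin{proof}
Fix $\Lambda$ with $c(c+c_G)<\Lambda<R^2$. The left regular representation on $\Rc_c$ has growth rate at most $c$, and its semigroup is $\varphi\mapsto h_t*\varphi$. Applying Theorem \ref{thm spec} and letting $\varphi$ run through a Dirac sequence, we get $\|h_t\|_{\Rc_c}\le Ce^{\Lambda t}$.

Let $u\in\U_j$ and $w\in\U_l$ with $j+l\le2m-1$. The norm of $h_t^{u,w}$ in $\Rc_c$ is $O(t^{1/2-m})$ for $t\le1$, by \eqref{gauss}. For $t\ge1$ it is $O(e^{\Lambda t})$, because $h_t^{u,w}=h_{1/4}^{u,1}*h_{t-1/2}*h_{1/4}^{1,w}$. So the integral converges in $\Rc_c^{2m-1}$. Under \eqref{R} we can take $c>c_\pi$, and then $\Pi(\kappa)=(R^2+H)^{-m}$.
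\end{proof}

\begin{pro}\label{prop sharp}
Let $G$ be $\R^n$, or a noncompact semisimple group with finite centre whose metric is a positive multiple of $-B(X,\Theta Y)$, with $B$ the Killing form and $\Theta$ a Cartan involution. For every $c\ge0$ there is a Banach representation with $c_\pi=c$ in which each point of $\Pc(c,c_G)$ is an eigenvalue of $d\pi(\Delta)$ on $E^\infty$.
\end{pro}

\begin{proof}
Consider the continuous functions with $p(f)=\sup e^{-cd}|f|<\infty$, on which $G$ acts by right translation. Let $E$ be the closed subspace of vectors with continuous orbit map. Then $c_\pi\le c$. If $\Delta f=\mu f$ and $p(f)<\infty$, interior elliptic estimates and left invariance give $p(\tilde uf)<\infty$ for all $u$, so that $f\in E^\infty$. It thus suffices to find such an $f\ne0$ for $\mu=-s(s+c_G)$ whenever $-c_G/2\le\re s\le c$. Theorem \ref{thm spec} then forces $c_\pi=c$.

On $\R^n$ we have $c_G=0$ and take $f=e^{sx_1}$. In the semisimple case let $K$ be the fixed group of $\Theta$. The map $G\to G/K$ is a Riemannian submersion with compact isometric fibres, so $c_G$ is the volume entropy $2|\rho|$ of $G/K$. With $\mathsf H$ the Iwasawa projection, take the spherical function
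$$f_s(g)=\int_K\exp\big(s\,\rho(\mathsf H(g^{-1}k))/|\rho|\big)\,dk .$$
One has $f_s(\e)=1$, $\Delta f_s=-s(s+2|\rho|)f_s$, $f_{-2|\rho|}\equiv1$ and $|\mathsf H(g^{-1}k)|\le d(g)$; see \cite[Ch.~IV]{he}. For $0\le\re s\le c$ the last bound gives $|f_s|\le e^{cd}$. For $-|\rho|\le\re s\le0$, H\"older's inequality and $f_{-2|\rho|}\equiv1$ give $|f_s|\le1$.
\end{proof}

\section{Sobolev norms for Banach representations}

\subsection{Laplace Sobolev norms}
From now on $R>0$ satisfies \eqref{R}, and $A=R^2+H$. By Theorem \ref{thm spec}, the holomorphic semigroup $e^{-tA}$ decays exponentially. Hence $A$ has fractional powers, with
\begin{equation}\label{power}
A^{-s/2}=\frac1{\Gamma(s/2)}\int_0^\infty t^{s/2}e^{-tA}\,\frac{dt}t\qquad(s>0).
\end{equation}
All real powers of $A$ preserve $E^\infty=\bigcap_m\dom A^m$, and for a smooth vector the integral converges in $E^\infty$. We define $\Lp_s(v)=p(A^{s/2}v)$ for $s\in\R$. Note that $\Lp_s\le C\,\Lp_{s'}$ for $s\le s'$. By holomorphy, \eqref{smooth} and exponential decay,
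\begin{equation}\label{analytic}
\|A^\alpha e^{-tA}\|\le C_\alpha t^{-\alpha},\qquad p_k(e^{-tA}v)\le C_kt^{-k/2}p(v)\qquad(t>0,\ \alpha\ge0).
\end{equation}

\subsection{Transference}
We refer to \cite{hnvw,p} for UMD spaces and for martingale type and cotype. Recall that $E$ has martingale cotype $q\in[2,\infty)$ if
$$\sum_j\mathbb E\,p(M_j-M_{j-1})^q\le C\sup_j\mathbb E\,p(M_j)^q$$
for all finite $E$-valued martingales with $M_0=0$. It has martingale type $r\in(1,2]$ if the reverse inequality holds with exponent $r$. In that case $E'$ has martingale cotype $r'=r/(r-1)$.

For $N\in\N$ let $\Mc_N$ be the set of smooth functions $\m$ on $\R^n\setminus\{0\}$ with
$$|\xi|^{|\alpha|}|\partial^\alpha\m(\xi)|\le\min\{1,\ |\xi|,\ 2^N/|\xi|\}\qquad(|\alpha|\le n+1).$$
We call $\theta\in[0,1]$ \emph{admissible} for $E$ if the Fourier multipliers $\m(D)$, $\m\in\Mc_N$, have norm at most $CN^\theta$ on $L^2(\R^n;E)$, with $C$ independent of $N$ and $\m$.

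\begin{lem}\label{lem mult}
\begin{enumerate}
\item The exponent $1$ is always admissible.
\item If $E$ has martingale type $r$ and martingale cotype $q$, then $\frac1r-\frac1q$ is admissible.
\item If $E$ is UMD, then $0$ is admissible.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a real even $\varphi\in C_c^\infty(\R^n\setminus\{0\})$ such that the functions $\varphi_j=\varphi(2^{-j}\cdot)$ satisfy $\sum_{j\in\mathbb Z}\varphi_j^3=1$ away from $0$. Rescaling and integrating by parts $n+1$ times, we see that the kernel of $(\m\varphi_j)(D)$ has $L^1$-norm at most $C\epsilon_j$, where $\epsilon_j=\min\{1,2^j,2^{N-j}\}$. As $\sum_j\epsilon_j\le CN$, this proves (1).

For (2) we use Xu's inequality \cite[Theorem 2]{x}. If $E$ has martingale cotype $q$ and $P_t$ is the heat semigroup of $\R^n$, it states that
$$\Big\|\Big(\int_0^\infty p(t\partial_tP_tF)^q\,\frac{dt}t\Big)^{1/q}\Big\|_{L^2(\R^n)}\le C\|F\|_{L^2(\R^n;E)} .$$
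For $4^{-j}\le t\le4^{1-j}$, the operator $\varphi_j(D)$ is $t\partial_tP_t$ followed by convolution with a kernel of uniformly bounded $L^1$-norm. Since $q\ge2$, Minkowski's inequality gives
$$\Big(\sum_j\|\varphi_j(D)F\|_{L^2(\R^n;E)}^q\Big)^{1/q}\le C\|F\|_{L^2(\R^n;E)} .$$
The same holds for $F'\in L^2(\R^n;E')$ with exponent $r'$. Now
$$|\langle\m(D)F,F'\rangle|\le C\sum_j\epsilon_j\,\|\varphi_j(D)F\|\,\|\varphi_j(D)F'\| .$$
With $\theta=\frac1r-\frac1q$ we have $\theta+\frac1q+\frac1{r'}=1$ and $\|(\epsilon_j)\|_{\ell^{1/\theta}}\le CN^\theta$. H\"older's inequality proves (2).

Finally, (3) is the Mikhlin theorem for UMD spaces \cite[Section 5.5]{hnvw}, which bounds $\|\m(D)\|$ by a multiple of $\sup_{|\alpha|\le n}\sup_\xi|\xi|^{|\alpha|}|\partial^\alpha\m(\xi)|$.
\end{proof}

\begin{pro}\label{prop trans}
Let $\theta$ be admissible for $E$, and let $(k_t)$ be a Gaussian family with $|\int_Gk_t|\le C\sqrt t$. Then
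$$\Big\|\int_{4^{-N}}^1\Pi(k_t)\,\frac{dt}t\Big\|\le CN^\theta\qquad(N\in\N).$$
\end{pro}

\begin{proof}
Identify $\g$ with $\R^n$ by means of the basis. Let $U$ be a small closed ball about $0$, and write $dg=J(x)\,dx$ in exponential coordinates. For $U$ small enough,
$$\Psi(x,z)=\log\big(\exp(-x)\exp(x+z)\big)$$
is smooth for $x\in U$, $x+z\in2U$. It satisfies $\Psi(x,0)=0$ and $|\Psi(x,z)|\ge|z|/C$. Choose a closed ball $U'\subset U$ about $0$ such that $\exp(U)\exp(U')$ lies in the interior of $\exp(2U)$.

We first reduce to the case where $k_t$ is supported in $\exp U'$ and has integral zero. Take $\chi\in C_c^\infty(G)$ supported in $\exp U'$ and equal to $1$ near $\e$. Take $\chi^0\in C_c^\infty(\R^n)$ supported in $U'$ with integral $1$. The family $\chi_t(\exp x)=t^{-n/2}\chi^0(x/\sqrt t)/J(x)$ is Gaussian and has integral $1$. The norm of $(1-\chi)k_t$ in any $\Rc_c$ is $O(\sqrt t)$. Therefore the Gaussian family $\chi k_t-(\int\chi k_t)\chi_t$ differs from $k_t$ by $O(\sqrt t)$ in $\Rc_c$. Such an error is integrable against $dt/t$, and the reduction follows.

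The functions $k_t^\flat(y)=t^{n/2}k_t(\exp\sqrt t\,y)$, extended by zero outside $t^{-1/2}U'$, now form a bounded subset of the Schwartz space $\mathcal S(\R^n)$. Fix $0\ne\omega\in C_c^\infty(\R^n)$ supported in $U$. Given $v\in E$, let $F$ be $\gamma_v\circ\exp$ on $2U$ and zero elsewhere. By left invariance of $dg$,
$$\omega(x)\,\pi(\exp x)\Pi(k_t)v=\int_{\R^n}a_t(x,z)F(x+\sqrt t\,z)\,dz,$$
where
$$a_t(x,z)=\omega(x)\,J(x+\sqrt t\,z)\,k_t^\flat\big(t^{-1/2}\Psi(x,\sqrt t\,z)\big)$$
for $x\in U$, $x+\sqrt t\,z\in2U$, and $a_t=0$ otherwise. The argument of $k_t^\flat$ has length at least $|z|/C$, and each of its derivatives in $(x,z)$ is $O(1+|z|)$, uniformly in $t\le1$. So $(a_t)$ is bounded in $\mathcal S(\R^{2n})$. Moreover $\int a_t(x,z)\,dz=\omega(x)\int k_t=0$.

Fourier inversion in $x$ gives $a_t(x,z)=\int e^{ix\cdot\eta}b_{t,\eta}(z)\,d\eta$. Put $\psi_{t,\eta}(\zeta)=\int b_{t,\eta}(z)e^{iz\cdot\zeta}dz$. The functions $(1+|\eta|)^{n+1}\psi_{t,\eta}$ are bounded in $\mathcal S(\R^n)$ and vanish at $0$. Hence
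$$|\zeta|^{|\alpha|}|\partial^\alpha\psi_{t,\eta}(\zeta)|\le C_\alpha(1+|\eta|)^{-n-1}\min\{|\zeta|,|\zeta|^{-1}\}.$$
Integrating in $t$, we obtain
$$\m_\eta(\xi):=\int_{4^{-N}}^1\psi_{t,\eta}(\sqrt t\,\xi)\,\frac{dt}t\ \in\ C(1+|\eta|)^{-n-1}\Mc_N .$$
If $S$ denotes the operator in the statement, then
$$\omega(x)\,\pi(\exp x)Sv=\int e^{ix\cdot\eta}\,[\m_\eta(D)F](x)\,d\eta .$$
Take norms in $L^2(\R^n;E)$. The left side has norm at least $p(Sv)/C$, because $\pi(\exp x)^{-1}$ is bounded on $U$. The right side has norm at most $CN^\theta\|F\|\le CN^\theta p(v)$.
\end{proof}

\subsection{Comparison results}

\begin{thm}\label{thm sob}
Assume \eqref{R}, and let $\theta$ be admissible for $E$. For $k\in\N$ and $0<\eps<1$ there is a $C>0$ such that, with $\ell$ as in \eqref{ell},
$$C^{-1}\ell(v)^{-\theta}\,\Lp_k(v)\le p_k(v)\le C\,\ell(v)^\theta\,\Lp_k(v)\qquad(0\ne v\in E^\infty).$$
In particular, if $E$ is UMD, then $p_k$ and $\Lp_k$ are equivalent and $E^k=\dom A^{k/2}$.
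\end{thm}

\begin{proof}
Let $u\in\U_j$ and $w\in\U_l$ with $m=j+l\ge1$. We claim that
\begin{equation}\label{trunc}
p\Big(\int_{4^{-N}}^\infty t^{m/2}\,d\pi(u)e^{-tA}d\pi(w)v\,\frac{dt}t\Big)\le CN^\theta p(v)\qquad(v\in E^\infty).
\end{equation}
For $t\le1$ use \eqref{uw} and apply Proposition \ref{prop trans} to $k_t=t^{m/2}e^{-R^2t}h_t^{u,w}$. This family is Gaussian by \eqref{gauss}, and its integral is $O(\sqrt t)$. For $t\ge1$ write the operator as $d\pi(u)e^{-A/2}\cdot e^{-(t-1)A}\cdot e^{-A/2}d\pi(w)$. The outer factors are bounded by \eqref{uw}, and the middle one decays exponentially. This proves \eqref{trunc}.

For the upper bound let $y=A^{k/2}v$. Since
$$e^{-tA}y=\int_t^\infty e^{-sA/2}\,A^{1-\eps/2}e^{-sA/2}\,A^{\eps/2}y\,ds,$$
the estimates \eqref{analytic} give $p_k(e^{-tA}y)\le Ct^{(\eps-k)/2}\,\Lp_{k+\eps}(v)$. Express $v=A^{-k/2}y$ by \eqref{power} and split the integral at $4^{-N}$. Using \eqref{trunc} with $u\in\U_k$ and $w=1$ on the upper part, we get
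\begin{equation}\label{upper}
p_k(v)\le CN^\theta\,\Lp_k(v)+C2^{-N\eps}\,\Lp_{k+\eps}(v).
\end{equation}

The lower bound is trivial for even $k$. For odd $k$ write $(R^2+\Delta)^{(k+1)/2}=u_0+\sum_iX_iu_i$ with $u_i\in\U_k$. Express $A^{k/2}v=A^{-1/2}A^{(k+1)/2}v$ by \eqref{power} and split at $4^{-N}$ again. On the upper part use \eqref{trunc} with $j=0$, $l=1$, applied to the vectors $d\pi(u_i)v$. On the lower part use $p(e^{-tA}A^{(k+1)/2}v)\le Ct^{(\eps-1)/2}\,\Lp_{k+\eps}(v)$. This gives
\begin{equation}\label{lower}
\Lp_k(v)\le CN^\theta p_k(v)+C2^{-N\eps}\,\Lp_{k+\eps}(v).
\end{equation}

Choose $N=\lceil C_1\ell(v)\rceil$, with $C_1$ independent of $v$ and so large that the last terms of \eqref{upper} and \eqref{lower} are at most $\frac12\,\Lp_k(v)$. Both inequalities follow. The final assertion uses Lemma \ref{lem mult}(3) and the density of $E^\infty$ in $E^k$ and in $\dom A^{k/2}$.
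\end{proof}

\subsection{Optimality}
In this subsection $n\ge2$, and $k\ge2$ is even. We work in exponential coordinates near $\e$. There $\tilde X_i-\partial_i$ is a smooth vector field vanishing at $0$. Let $\Delta_0=-\sum_i\partial_i^2$.

\begin{pro}\label{prop umd}
Let $Y$ be a Banach space, and let $G$ act on $E=L^2(G;Y)$ by right translation. Then $p_k\le C\,\Lp_k$ on $E^\infty$ if and only if $Y$ is UMD.
\end{pro}

\begin{proof}
If $Y$ is UMD, so is $E$, and Theorem \ref{thm sob} applies. Conversely, assume the estimate. For $f\in C_c^\infty(\R^n)\otimes Y$ apply it to $f_\delta(\exp x)=\delta^{k-n/2}f(x/\delta)$ and let $\delta\to0$. The result is
$$\|\partial_1^kf\|_{L^2(\R^n;Y)}\le C\|\Delta_0^{k/2}f\|_{L^2(\R^n;Y)} .$$
This extends to $\mathcal S(\R^n)\otimes Y$, whose image under $\Delta_0^{k/2}$ is dense in $L^2(\R^n;Y)$. So the multiplier $\xi_1^k/|\xi|^k$ is bounded on $L^2(\R^n;Y)$. It is real, even, nonconstant, homogeneous of degree zero and smooth away from $0$. By Geiss, Montgomery-Smith and Saksman \cite[Theorem 3.1]{gms}, the boundedness of any such multiplier implies that $Y$ is UMD.
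\end{proof}

The next construction starts from the classical counterexample to $C^2$-regularity for the Laplacian, cf.\ \cite[Remark 4.2]{gk}. We interpolate it with the critical Sobolev space.

\begin{pro}\label{prop log}
Let $0<\theta\le1$. There are a Banach representation $(\pi,E)$ of $G$ and vectors $v_N\in E^\infty$ such that, for large $N$,
$$p_k(v_N)\ge C^{-1}N^\theta\,\Lp_k(v_N),\qquad\ell(v_N)\le CN .$$
For $\theta<1$, the space $E$ has martingale type $r=\frac2{1+\theta}$ and martingale cotype $q=\frac2{1-\theta}$. Thus $\theta$ is admissible for $E$, and the factor $\ell^\theta$ in Theorem \ref{thm sob} cannot be replaced by $o(\ell^\theta)$.
\end{pro}

\begin{proof}
Let $G$ act by right translation, and let $W^n$ be the space of $C^n$-vectors of $L^2(G)$. The complex interpolation space $\Hc=[L^2(G),W^n]_{1/2}$ is a Hilbert space, which agrees locally with $H^{n/2}(\R^n)$. Put $E=C_0(G)$ if $\theta=1$, and $E=[C_0(G),\Hc]_{1-\theta}$ otherwise. This is a Banach representation with $C_c^\infty(G)\subset E^\infty$. Every Banach space satisfies the martingale inequalities of type $1$ and cotype $\infty$, and $\Hc$ has type and cotype $2$. Interpolation gives the stated type and cotype. For $f\in C_0\cap\Hc$ and $\lambda\in(C_0+\Hc)'$ it also gives
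\begin{equation}\label{interp}
p(f)\le\|f\|_\infty^\theta\|f\|_\Hc^{1-\theta},\qquad\|\lambda\|_{E'}\le\|\lambda\|_{C_0'}^\theta\|\lambda\|_{\Hc'}^{1-\theta}.
\end{equation}

Let $Q(x)=\re(x_1+ix_2)^k$, a harmonic polynomial. Let $\omega\ge0$ be a smooth cutoff supported in a small ball about $0$ and equal to $1$ on a smaller ball $U_0$. With $\Phi=\omega Q$ define
$$v_N(\exp x)=\sum_{j=0}^{N-1}2^{-jk}\Phi(2^jx)=Q(x)\sum_{j=0}^{N-1}\omega(2^jx).$$
The function $\Phi_0=\Delta_0^{k/2}\Phi$ vanishes near $0$. Rescaling each summand shows that
$$(A^{k/2}v_N)(\exp x)=\sum_{j<N}\Phi_0(2^jx)+\sum_{j<N}2^{-j}e_j(2^jx),$$
where $(e_j)$ is bounded in $C_c^\infty(\R^n)$. The dilates $e_j(2^j\cdot)$ are bounded in $L^\infty$ and in $H^{n/2}$, hence so is the second sum. The first sum is uniformly bounded, as its terms have bounded overlap. Its Fourier transform is at most
$$C\sum_{j<N}2^{-jn}(1+2^{-j}|\xi|)^{-n-1}\le C(1+|\xi|)^{-n}\min\{1,2^N/|\xi|\},$$
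so its $H^{n/2}$-norm is $O(\sqrt N)$. By \eqref{interp},
$$\Lp_k(v_N)\le CN^{(1-\theta)/2}.$$

Choose $0\le\eta\in C_c^\infty(\R^n)$ with integral $1$ and support in the interior of $U_0$. Put $\lambda_N(f)=\int2^{Nn}\eta(2^Nx)f(\exp x)\,dx$. Then $\|\lambda_N\|_{C_0'}=1$, and
$$\|\lambda_N\|_{\Hc'}^2\le C\int|\hat\eta(2^{-N}\xi)|^2(1+|\xi|)^{-n}d\xi\le CN .$$
Near the support of $\lambda_N$ we have $v_N=NQ$, and $\tilde X_1^kQ=k!+O(|x|)$. Thus $\lambda_N(\tilde X_1^kv_N)\ge N$ for large $N$, and \eqref{interp} gives
$$p_k(v_N)\ge C^{-1}N^{1-(1-\theta)/2}\ge C^{-1}N^\theta\,\Lp_k(v_N).$$

It remains to bound $\ell(v_N)$. Rescaling as above gives $\Lp_{k+\eps}(v_N)\le C\,\Lp_{k+2}(v_N)\le C4^N$. On the other hand, $\int v_N(\exp x)\Phi(x)\,dx\ge\int\Phi^2>0$, so $p(v_N)$ is bounded below. Hence so is $\Lp_k(v_N)$, and $\ell(v_N)\le CN$.
\end{proof}

\subsection{Sobolev norms of negative order}
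Let $E$ be UMD, with $n\ge1$ and $k\in\N$ again arbitrary. Since $E$ is reflexive, the contragredient representation on $E'$ is strongly continuous. Let $p'$ be the dual norm and $p_k'$ its standard Sobolev norms. As in \cite{gk}, set
$$p_{-k}(v)=\sup\{|\lambda(v)|\mid\lambda\in(E')^k,\ p_k'(\lambda)\le1\}.$$

\begin{cor}
If $E$ is UMD and \eqref{R} holds, then $p_{-k}$ and $\Lp_{-k}$ are equivalent on $E^\infty$ for all $k\in\N$.
\end{cor}

\begin{proof}
Letting $N\to\infty$ in \eqref{trunc} with $\theta=0$ shows that
\begin{equation}\label{riesz}
d\pi(u)A^{-(j+l)/2}d\pi(w)\ \text{ is $p$-bounded for }u\in\U_j,\ w\in\U_l .
\end{equation}
The generators of the contragredient one-parameter groups are the negative adjoints of those of $\pi$, for which $E^\infty$ is a core. Hence $\lambda\in(E')^k$ if and only if $\lambda\circ d\pi(u)$ is $p$-bounded for all $u\in\U_k$. In that case $p_k'(\lambda)$ is equivalent to the maximum of $p'(\lambda\circ d\pi(u))$ over a basis of $\U_k$.

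By \eqref{riesz}, we have $p_k'(\lambda\circ A^{-k/2})\le Cp'(\lambda)$ for all $\lambda\in E'$. This gives $\Lp_{-k}\le Cp_{-k}$.

Conversely, $p_{-k}(d\pi(u)y)\le Cp(y)$ for $u\in\U_k$ and $y\in E^\infty$. Put $y=A^{-k/2}v$. If $k$ is even, then $v=d\pi((R^2+\Delta)^{k/2})y$, and so $p_{-k}(v)\le Cp(y)$. If $k$ is odd, write $(R^2+\Delta)^{(k+1)/2}=u_0+\sum_iu_iX_i$ with $u_i\in\U_k$. Then
$$v=d\pi(u_0)A^{-1/2}y+\sum_id\pi(u_i)\,d\pi(X_i)A^{-1/2}y,$$
and \eqref{riesz} again gives $p_{-k}(v)\le Cp(y)=C\,\Lp_{-k}(v)$.
\end{proof}

\end{document}
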